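\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, ytableau, float, hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\po}{p_{\mathcal O}}
\DeclareMathOperator{\re}{Re}

\title[Consecutive hook numbers in partitions into odd parts]{Inequalities and asymptotics for consecutive hook numbers in partitions into odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_h(n)$ be the total number of hooks of length $h$ in the partitions of $n$ into odd parts. Singh and Barman conjectured that $a_h(n)\geq a_{h+1}(n)$ whenever $h\geq 3$ and $n\neq h+1$. Qu and Zang disproved this for odd $h$, proved it for $h=4,6$, and conjectured it for every even $h\geq 8$. We settle all the remaining cases: the statement is true for $h=8$ and false for every even $h\geq 10$. We then find what holds in its place, by proving an asymptotic formula for $a_h(n)-a_{h+1}(n)$ that is uniform in $h$. For large $h$, the sign of this difference alternates with $n$ until $n\sim \pi^2h^2/(27\log^2h)$. After that it stays positive if $h$ is even, while for odd $h$ it turns negative at $n\sim\pi^2h^4/12$.
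\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{partition} of $n$ is a weakly decreasing sequence $\lambda$ of positive integers, called its \emph{parts}, whose sum is $n$. We write $p(n)$ for the number of partitions of $n$. A partition is \emph{odd} if all its parts are odd, and $\po(n)$ denotes the number of odd partitions of $n$. Our general reference is \cite{Andrews}.

The \emph{Ferrers diagram} of $\lambda$ has $\lambda_i$ left-justified cells in row $i$. The \emph{arm}, \emph{leg} and \emph{coarm} of a cell are the numbers of cells to its right, below it, and to its left. Its \emph{hook number}, or hook length, is one more than the sum of its arm and its leg. Figure \ref{fig} gives an example.

\begin{figure}[H]
\centering
\begin{ytableau} 11&9&8&6&5&4&3&2&1\\ 4&2&1\\ 1\end{ytableau}
\caption{{\small The odd partition $(9,3,1)$ has a hook of length $11$ but none of length $10$.}}\label{fig}
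\end{figure}

Hook numbers determine the degrees of the irreducible characters of the symmetric groups, and their frequencies in unrestricted partitions are known exactly. By work of Bessenrodt \cite{Be} and of Bacher and Manivel \cite{BM}, the partitions of $n$ contain $h\sum_{s\geq1}p(n-sh)$ hooks of length $h$ in all. Singh and Barman \cite{SB} proved that this total does not increase when $h$ is replaced by $h+1$, provided that $n\neq h+1$.

Inequalities for hook numbers in restricted classes were introduced by Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW}, and have since been studied in many families; see for instance \cite{BDG, CDH, DKKY, Kim}. Here we consider odd partitions. Let $a_h(n)$ be the number of cells with hook number $h$ in all the odd partitions of $n$, and put
\[
\Delta_h(n):=a_h(n)-a_{h+1}(n).
\]
The number $a_h(n)$ is written $b_{2,h}(n)$ in \cite{Kim, QZ, SB}. Singh and Barman showed that $\Delta_2(n)\geq0$ for all $n$, and they predicted that longer hooks behave just as they do in unrestricted partitions.

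\begin{conjecture}[{\cite[Conjecture 1.6]{SB}}]\label{conj:SB}
If $h\geq3$, then $\Delta_h(n)\geq0$ for all $n\neq h+1$.
\end{conjecture}

Kim \cite{Kim} noted that the asymptotic formula of Craig, Dawsey and Han \cite{CDH} decides this inequality when $h$ is fixed and $n$ is large, and that the answer depends on the parity of $h$. Qu and Zang \cite{QZ} proved that for each odd $h\geq3$ the inequality fails for infinitely many $n$. They also proved Conjecture \ref{conj:SB} for $h=4$ and $h=6$, and they restated the cases left open as follows.

\begin{conjecture}[{\cite[Conjecture 1.7]{QZ}}]\label{conj:QZ}
If $h\geq8$ is even, then $\Delta_h(n)\geq0$ for all $n\neq h+1$.
\end{conjecture}

Our first result decides this for every $h$.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj:QZ} is true for $h=8$ and false for every even $h\geq10$. Hence Conjecture \ref{conj:SB} holds exactly when $h\in\{4,6,8\}$.
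\end{theorem}

\begin{remark}
We have $a_{10}(13)=5$ and $a_{11}(13)=6$. This pair lies inside the range of the numerical check reported in \cite{QZ}, so we list the cells. Among the $18$ odd partitions of $13$, a hook of length $10$ occurs once in each of
\[
(13),\quad (11,1^2),\quad (3^2,1^7),\quad (3,1^{10}),\quad (1^{13}),
\]
a hook of length $11$ occurs once in each of
\[
(13),\quad (9,3,1),\quad (7,3,1^3),\quad (5,3,1^5),\quad (3^2,1^7),\quad (1^{13}),
\]
and there are no other hooks of these lengths.
\end{remark}

The conjectures cannot be repaired by excluding a few more values of $n$. Our second result describes the true sign pattern. Note that $\Delta_h(n)=0$ for $n<h$, and define
\[
\kappa(n):=\frac{3\sqrt{3n}}{2\pi}\,\log\left(\frac{432\,n}{\pi^2\log^2n}\right).
\]

\begin{theorem}\label{thm:signs}
For each $\varepsilon>0$ there is an $h_0$ such that the following hold whenever $n\geq h\geq h_0$.
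\begin{itemize}
\item[(1)] If $h\geq\kappa(n)+\varepsilon\sqrt n$, then $(-1)^{n-h}\Delta_h(n)>0$.
\item[(2)] If $h\leq\kappa(n)-\varepsilon\sqrt n$, and if either $h$ is even or $n\leq(1-\varepsilon)\pi^2h^4/12$, then $\Delta_h(n)>0$.
\item[(3)] If $h$ is odd and $n\geq(1+\varepsilon)\pi^2h^4/12$, then $\Delta_h(n)<0$.
\end{itemize}
\end{theorem}

For even $h$, we obtain the following corrected form of Conjecture \ref{conj:QZ}.

\begin{corollary}\label{cor:even}
As $h\to\infty$ through even integers, we have
\[
\max\{n:\Delta_h(n)<0\}\sim\frac{\pi^2h^2}{27\log^2h},\qquad
\#\{n:\Delta_h(n)<0\}\sim\frac{\pi^2h^2}{54\log^2h}.
\]
Moreover, $\Delta_h(n)\geq0$ for all but finitely many pairs $(h,n)$ of even positive integers.
\end{corollary}

Results for fixed $h$ cannot locate these transitions. We deduce them from a single formula that places no restriction on the size of $h$. For $y>0$, let
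\[
G(y):=\int_0^\infty\exp\left(-u-\frac{y}{u^2}\right)\frac{du}{u}.
\]

\begin{theorem}\label{thm:asym}
For $h\geq2$ and $m\geq1$, put
\[
z:=\frac{\pi}{\sqrt{12m}},\qquad X:=\frac{1}{2h(h+1)z},\qquad
Y:=\sqrt{\frac{2}{\pi z}}\;G\left(\frac{e^{-2hz}}{2z^3}\right).
\]
Then as $m\to\infty$, uniformly for all $h\geq2$,
\[
\frac{\Delta_h(h+m)}{\po(m)}=\frac1{1+e^{-hz}}+(-1)^hX+(-1)^mY+O\left(\frac{\log^4m}{m^{1/4}}\,(1+X+Y)\right).
\]
\end{theorem}

The first term reflects the decrease that Singh and Barman expected, and the second is the one seen for fixed $h$. The third comes from hooks in the first column. It has a simple source: the largest hook number of an odd partition of $n$ always has the same parity as $n$.

Our method starts from the idea of Craig, Dawsey and Han \cite{CDH}, who followed Bessenrodt and Han \cite{BH}. One marks a cell with given arm, leg and coarm, so that the diagram splits into regions with product generating functions. One then sums over the coarm and applies the circle method. In \cite{CDH} the sum over the coarm is approximated by a beta integral as $q\to1$, with $h$ fixed. We use an exact $q$-analogue of that evaluation. It makes the difference of two consecutive hook counts telescope, so that the main cancellation takes place before any estimate is made. The circle method then requires a second major arc, at $q=-1$, whose contribution is negligible for fixed $h$.

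Section \ref{sec:gf} contains the generating function identities, and Section \ref{sec:prelim} sets up the circle method. We prove Theorem \ref{thm:asym} in Section \ref{sec:asym}. In Section \ref{sec:sign} we prove Theorems \ref{thm:main} and \ref{thm:signs} and Corollary \ref{cor:even}. Section \ref{sec:final} gives a probabilistic consequence and some questions.

\section{Generating Functions}\label{sec:gf}

We write $(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i)$ for $0\leq n\leq\infty$, and $Q:=q^2$ throughout. The Gaussian coefficient
\[
\binom{l+j}{j}_Q:=\frac{(Q;Q)_{l+j}}{(Q;Q)_l\,(Q;Q)_j}
\]
is the generating function, in the variable $Q$, for partitions inside an $l\times j$ rectangle. For $l,j\geq0$ and $r\geq1$, define
\begin{gather*}
\xi:=\frac1{(q;Q)_\infty}=\sum_{n\geq0}\po(n)q^n,\qquad f_r:=\frac{Q^r}{1-Q^r},\\
V_{l,j}:=\binom{l+j}{j}_Q\frac1{(q^{2j+1};Q)_\infty},\qquad
W_{l,j}:=\binom{l+j}{j}_Q\frac1{(q^{2j+3};Q)_\infty}.
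\end{gather*}
All of these are power series in $q$ with nonnegative coefficients. A sum over $l+2j=s$ always runs over nonnegative integers $l$ and $j$.

\begin{theorem}\label{thm:gf}
For $h\geq1$, we have
\[
\sum_{n\geq0}\Delta_h(n)q^n=\xi f_{\lceil h/2\rceil}-F_h-F_{h+1}+B_h-B_{h+1},
\]
where
\[
B_s:=q^s\sum_{l+2j=s-1}V_{l,j},\qquad F_s:=\sum_{l+2j=s}f_{s-j}\,q^lV_{l,j}.
\]
\end{theorem}

The proof uses two preliminary results. For $l,j\geq-1$, let $U_{l,j}$ be the generating function for odd partitions in which more than $l$ parts are at most $2j+1$. In particular $U_{-1,j}=\xi$, and $U_{l,-1}=0$ for $l\geq0$.

\begin{lemma}\label{lem:U}
For $l,j\geq0$ and $s\geq1$, we have
\begin{align}
U_{l,j}-U_{l,j-1}&=q^{l+2j+1}V_{l,j},\label{eq:U1}\\
U_{l-1,j}-U_{l,j-1}&=q^lV_{l,j},\label{eq:U2}\\
\xi&=\sum_{l+2j=s}q^lV_{l,j}+\sum_{l+2j=s-1}q^lW_{l,j}.\label{eq:U3}
\end{align}
\end{lemma}

\begin{proof}
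Odd partitions with exactly $l$ parts, all at most $2j+1$, have generating function $q^l\binom{l+j}{j}_Q$. The left side of \eqref{eq:U1} counts odd partitions whose $(l+1)$st smallest part equals $2j+1$, which gives \eqref{eq:U1}. Similarly, counting those with exactly $l$ parts at most $2j+1$ gives
\begin{equation}\label{eq:U4}
U_{l-1,j}-U_{l,j}=q^lW_{l,j}=q^l(1-q^{2j+1})V_{l,j}.
\end{equation}
Adding \eqref{eq:U1} and \eqref{eq:U4} gives \eqref{eq:U2}. Finally, the sequence
\[
U_{s,-1},\ U_{s-1,0},\ U_{s-2,0},\ U_{s-3,1},\ U_{s-4,1},\ \dots
\]
starts at $0$, and reaches $\xi$ when the first index is $-1$. Its consecutive differences are given alternately by \eqref{eq:U2} and \eqref{eq:U4}. Their sum is \eqref{eq:U3}.
\end{proof}

We next recall the decomposition in \cite[Section 2]{CDH}. Take an odd partition with a marked cell of arm $2j$, leg $l$ and coarm $2b$. The marked row has length $2b+2j+1$, and the rows above it are arbitrary odd parts of at least this size. The $l$ rows that meet the leg are odd parts between $2b+1$ and $2b+2j+1$. The remaining rows are arbitrary odd parts less than $2b+1$. With $x_b:=q^{2b+1}$, the generating function for these marked partitions is therefore
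\begin{equation}\label{eq:cell}
\frac{Q^jx_b}{(Q^jx_b;Q)_\infty}\cdot x_b^{\,l}\binom{l+j}{j}_Q\cdot\frac1{(q;Q)_b}
=\xi\,Q^j\binom{l+j}{j}_Qx_b^{\,l+1}(x_b;Q)_j.
\end{equation}
Let $C_{l,j}$ be the sum of \eqref{eq:cell} over $b\geq1$. The following evaluation is an analogue, for odd partitions, of the count of cells with given arm and leg in unrestricted partitions \cite{BM, Be, BH}.

\begin{proposition}\label{prop:beta}
For $l,j\geq0$, we have $C_{l,j}=f_{l+j+1}U_{l,j}$.
\end{proposition}

\begin{proof}
Fix $l$, and put $\varphi_j(x):=x^{l+1}(x;Q)_j$ and $S_j:=\sum_{b\geq1}\varphi_j(x_b)$. Since $Q^j(1-x/Q)=(1-xQ^{j-1})-(1-Q^j)$, we have
\[
Q^{l+j+1}\varphi_j(x/Q)=\varphi_j(x)-(1-Q^j)\varphi_{j-1}(x).
\]
Here and below, terms with index $j-1$ are omitted when $j=0$. Summing over $x=x_1,x_2,\dots$ and rearranging, we obtain
\[
(1-Q^{l+j+1})S_j=(1-Q^j)S_{j-1}+Q^{l+j+1}\varphi_j(q).
\]
Multiply by $\xi Q^{-l-1}\binom{l+j}{j}_Q$, and use $(1-Q^j)\binom{l+j}{j}_Q=(1-Q^{l+j})\binom{l+j-1}{j-1}_Q$. The result is
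\[
\frac{C_{l,j}}{f_{l+j+1}}=\frac{C_{l,j-1}}{f_{l+j}}+q^{l+2j+1}V_{l,j}.
\]
The proposition follows from \eqref{eq:U1} by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
In an odd partition, the arm and coarm of a cell have the same parity. By \eqref{eq:cell} with $b=0$, the hooks of length $h$ in the first column are counted by $B_h$. Let $T_h$ count the hooks of length $h$ in columns $3,5,7,\dots$, with $T_0=0$. For $b\geq1$, columns $2b$ and $2b+1$ have the same length, so each hook number in column $2b$ is one more than its neighbor to the right. Hence
\begin{equation}\label{eq:ah}
\sum_{n\geq0}a_h(n)q^n=B_h+T_h+T_{h-1}.
\end{equation}
By Proposition \ref{prop:beta} with $r=l+j+1$,
\[
T_s=\sum_{l+2j=s-1}C_{l,j}=\sum_{s/2<r\leq s}f_rU_{2r-s-1,\,s-r}.
\]
For $s\geq1$, we extend the sums for $T_s$ and $T_{s-1}$ to the common range $s/2\leq r\leq s$. This leaves $T_{s-1}$ unchanged, and it adds $\xi f_{s/2}$ to $T_s$ when $s$ is even. Applying \eqref{eq:U2} with $j=s-r$ and $l=2r-s$, we find that
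\[
T_s-T_{s-1}=\begin{cases}F_s-\xi f_{s/2}&\text{if $s$ is even},\\ F_s&\text{if $s$ is odd}.\end{cases}
\]
Thus $T_{h-1}-T_{h+1}=\xi f_{\lceil h/2\rceil}-F_h-F_{h+1}$, and the theorem follows from \eqref{eq:ah}.
\end{proof}

For the circle method, we separate the generating function into two main terms and a remainder.

\begin{theorem}\label{thm:split}
For $h\geq2$, we have
\[
\sum_{m\geq0}\Delta_h(h+m)q^m=\xi R_h+(1-q)\sum_{l+2j=h-1}V_{l,j}-E_h,
\]
where $R_h:=q^{-h}\left(f_{\lceil h/2\rceil}-f_h-f_{h+1}\right)$ and
\begin{align*}
E_h:={}&\sum_{l+2j=h-2}q^{2l+1}W_{l,j}\\
&+\sum_{s=h}^{h+1}\Bigg(\sum_{l+2j=s}(f_{s-j}-f_s)q^{l-h}V_{l,j}-\sum_{l+2j=s-1}f_s\,q^{l-h}W_{l,j}\Bigg).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:U3}, the expression in large parentheses equals $q^{-h}(F_s-\xi f_s)$. Put $V_{-1,j}:=0$. The $q$-Pascal rule gives $V_{l,j}-V_{l-1,j}=Q^lW_{l,j-1}$ for $j\geq1$, and we have $V_{h,0}=V_{h-1,0}$. Therefore
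\[
B_{h+1}-qB_h=q^{h+1}\sum_{l+2j=h-2}Q^lW_{l,j}.
\]
Substituting both identities into Theorem \ref{thm:gf} proves the result.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $m$ exceeds a sufficiently large absolute constant, and
\[
z=\frac\pi{\sqrt{12m}},\qquad\rho:=e^{-z},\qquad L:=\log(1/z).
\]
All implied constants are absolute; in particular, they do not depend on $h$, $l$ or $j$. The letter $c$ denotes a positive absolute constant that may change from line to line.

\subsection{Wright's circle method}

We follow Wright's form of the circle method \cite{Wright}, with two major arcs. The coefficient of $q^m$ in a series $H$ is
\[
[q^m]H=\frac1{2\pi}\int_{-\pi}^{\pi}H(q)q^{-m}\,d\theta,\qquad q=\rho e^{i\theta}.
\]
Let $\|\theta\|$ be the distance from $\theta$ to $\pi\mathbb Z$, and put
\[
\mu=\mu(\theta):=\min\left(\|\theta\|^2z^{-3},\,z^{-1}\right).
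\]
The major arcs $\mathfrak M_+$ and $\mathfrak M_-$ consist of the points $q=e^{-w}$ and $q=-e^{-w}$, respectively, where
\[
w=z+it,\qquad|t|\leq z^{3/2}L.
\]
The rest of the circle is denoted by $\mathfrak m$. On $\mathfrak m$ we have $\mu\geq L^2$.

The transformation law of the Dedekind eta function \cite[Chapter 5]{Andrews} gives, for these $w$,
\[
\xi(e^{-w})=\frac{e^{\pi^2/(12w)}}{\sqrt2}\,(1+O(z)),\qquad
\frac1{(e^{-2w};e^{-2w})_\infty}=\sqrt{\frac w\pi}\,e^{\pi^2/(12w)}(1+O(z)).
\]
On both major arcs we therefore have
\begin{equation}\label{eq:eta}
\frac1{(Q;Q)_\infty}=\sqrt{\frac{2z}\pi}\;\xi(e^{-w})\left(1+O(z^{1/2}L)\right).
\end{equation}
The classical formula
\begin{equation}\label{eq:po}
\po(m)\sim\frac{e^{\pi\sqrt{m/3}}}{4\cdot3^{1/4}m^{3/4}}
\end{equation}
shows that $\po(m)\asymp z^{3/2}\rho^{-m}\xi(\rho)$. Since $\int_{-\pi}^\pi e^{-c\mu}d\theta\ll z^{3/2}$, we obtain the two bounds that we use to integrate error terms:
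\begin{equation}\label{eq:int}
\rho^{-m}\xi(\rho)\int_{-\pi}^\pi e^{-c\mu}\,d\theta\ll\po(m),\qquad
\rho^{-m}\xi(\rho)e^{-cL^2}\ll z^4\po(m).
\end{equation}

\subsection{Estimates for infinite products}

For an integer $s\geq1$, let
\begin{equation}\label{eq:sigma}
\sigma(s):=\sum_{k\geq0}\left(\rho^{s+2k}-\re q^{s+2k}\right)=\frac{\rho^s}{1-\rho^2}-\re\frac{q^s}{1-Q}.
\end{equation}

\begin{lemma}\label{lem:prod}
The following hold on the circle $|q|=\rho$.
\begin{itemize}
\item[(1)] We have $|(q^s;Q)_\infty|\geq e^{\sigma(s)}(\rho^s;\rho^2)_\infty$. If $\rho^s\leq1/2$, then also $|(q^s;Q)_\infty|\leq e^{4\sigma(s)}(\rho^s;\rho^2)_\infty$.
\item[(2)] We have $\sigma(s)\gg\rho^s\mu$. If $s$ is even, then also $\sigma(s)\ll\rho^{s/2}\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|x|<1$, we have
\[
\log\frac{|1-x|}{1-|x|}=\sum_{r\geq1}\frac{|x|^r-\re x^r}{r}
=\frac12\log\left(1+\frac{2(|x|-\re x)}{(1-|x|)^2}\right).
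\]
The middle expression is at least $|x|-\re x$. The last is at most $4(|x|-\re x)$ when $|x|\leq1/2$. Summing over $x=q^{s+2k}$ proves (1).

Since $|1-Q|^2=(1-\rho^2)^2+4\rho^2\sin^2\theta$, equation \eqref{eq:sigma} gives
\[
\sigma(s)\geq\frac{\rho^s}{1-\rho^2}\left(1-\left(1+\frac{\sin^2\theta}{\sinh^2z}\right)^{-1/2}\right)\gg\rho^s\mu.
\]
For even $r\geq s$, we have $\rho^r-\re q^r\leq\rho^{s/2}\rho^{r/2}\min(r^2\|\theta\|^2,2)$. The upper bound in (2) follows, because $\sum_r r^2\rho^{r/2}\ll z^{-3}$ and $\sum_r\rho^{r/2}\ll z^{-1}$.
\end{proof}

\section{Asymptotics for $\Delta_h(n)$}\label{sec:asym}

We first estimate $V_{l,j}$ at $q=\rho$, then on the whole circle, and then near $q=-\rho$. After that we treat the three terms of Theorem \ref{thm:split} in turn. Put
\[
\eta:=\frac1h+hz^{3/2},\qquad
v_{l,j}:=\frac{V_{l,j}(\rho)}{\xi(\rho)}=\gamma_j\,(\rho^{2l+2};\rho^2)_j,\qquad
\gamma_j:=\frac{(\rho;\rho^2)_j}{(\rho^2;\rho^2)_j}.
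\]
Then $W_{l,j}(\rho)=(1-\rho^{2j+1})v_{l,j}\,\xi(\rho)$. We have $\gamma_j\leq1$ and
\begin{equation}\label{eq:v}
v_{l,j}\leq\gamma_j\exp\left(-\frac{\rho^{2l+2}(1-\rho^{2j})}{1-\rho^2}\right).
\end{equation}
Since $(1-\rho^{2k-1})(1-\rho^{2k+1})\leq(1-\rho^{2k})^2$, we also have
\begin{equation}\label{eq:gamma}
\gamma_j^2\leq\frac{1-\rho}{1-\rho^{2j+1}}\ll z+\frac1{j+1}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $h\geq2$ and $h-2\leq s\leq h+1$. With all sums taken over $l+2j=s$, each of the quantities
\[
z\sum v_{l,j},\qquad
\sum\frac{\rho^{2l}(1-\rho^{2j+1})}{1-\rho^h}\,v_{l,j},\qquad
\sum\frac{\rho^{2l}(1-\rho^{2j})}{(1-\rho^h)^2}\,v_{l,j}
\]
is $O(\eta)$.
\end{lemma}

\begin{proof}
Suppose first that $hz\leq1$, so that $1-\rho^h\asymp hz$. Every factor of $(\rho^{2l+2};\rho^2)_j$ is at most $\delta:=1-\rho^{3h}$, and $\delta\leq\min(3hz,1-e^{-3})$. Thus $v_{l,j}\leq\delta^j$. Using $1-\rho^r\leq rz$, we see that the three quantities are $O(z)$, $O(z/(hz))$ and $O(z\delta/(hz)^2)$. Each of these is $O(1/h)$.

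Now suppose that $hz>1$, so that $1-\rho^h\asymp1$. Since $xe^{-x}\leq1$, it follows from \eqref{eq:v} that $\rho^{2l}(1-\rho^{2j})v_{l,j}\ll z\gamma_j$. Also $1-\rho^{2j+1}\leq1-\rho^{2j}+z$. By \eqref{eq:gamma}, all three quantities are therefore
\[
\ll z\sum_{j\leq h}\gamma_j\ll z\left(hz^{1/2}+h^{1/2}\right)\ll hz^{3/2}.\qedhere
\]
\end{proof}

The next two lemmas use the product form
\begin{equation}\label{eq:Vprod}
V_{l,j}=\frac1{(Q;Q)_\infty}\cdot\frac{(q^{2l+2};Q)_\infty\,(q^{2j+2};Q)_\infty}{(q^{2l+2j+2};Q)_\infty\,(q^{2j+1};Q)_\infty}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $H$ be $V_{l,j}$ or $W_{l,j}$. On the circle $|q|=\rho$, we have
\[
|H(q)|\leq H(\rho)e^{-c\mu}+\xi(\rho)e^{-c/z}.
\]
In particular, $H(q)\ll\xi(\rho)e^{-cL^2}$ on $\mathfrak m$.
\end{lemma}

\begin{proof}
The two factors in the definition of $H$ have nonnegative coefficients, so each is bounded in modulus by its value at $\rho$. Let $A\geq1$ be a constant, chosen in the first case below.

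If $l,j\geq A/z$, we apply Lemma \ref{lem:prod} (1) to the four products in \eqref{eq:Vprod} that make up the Gaussian coefficient. This gives
\[
|H(q)|\leq H(\rho)\exp\big(-\sigma(2)+4\sigma(2l+2)+4\sigma(2j+2)\big).
\]
By Lemma \ref{lem:prod} (2), we have $\sigma(2)\gg\mu$, while the other two terms are $O(e^{-A}\mu)$. We fix $A$ so large that the exponent is at most $-c\mu$.

If $j<A/z$, then Lemma \ref{lem:prod} gives $|H(q)|\leq H(\rho)e^{-\sigma(2j+3)}\leq H(\rho)e^{-c\mu}$.

If $l<A/z\leq j$, then \eqref{eq:v} gives $|H(q)|\leq v_{l,j}\,\xi(\rho)\leq\xi(\rho)e^{-c/z}$.

The last assertion follows because $H(\rho)\leq\xi(\rho)$.
\end{proof}

\begin{lemma}\label{lem:minus}
Let $\psi_{l,j}:=\exp\left(-\rho^{2j}/z-\rho^{2l+2}/(2z)\right)$. For $q=-e^{-w}\in\mathfrak M_-$, we have
\[
V_{l,j}(q)=\sqrt{\frac{2z}\pi}\;\xi(e^{-w})\,\psi_{l,j}\left(1+O(z^{1/2}L^4)\right)+O\left(\xi(\rho)e^{-cL^2}\right).
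\]
\end{lemma}

\begin{proof}
If $\rho^{2j}$ or $\rho^{2l+2}$ exceeds $zL^2$, then $\psi_{l,j}\leq e^{-L^2/2}$. In this situation it is enough to show that $V_{l,j}(q)\ll\xi(\rho)e^{-cL^2}$.

Suppose that $\rho^{2j}>zL^2$. Then $2j<L/z$, so the complex number
\[
-\frac{q^{2j+1}}{1-Q}=\frac{e^{-(2j+1)w}}{1-e^{-2w}}
\]
has argument $O(z^{1/2}L^2)$, and hence positive real part. By \eqref{eq:sigma}, we get $\sigma(2j+1)\geq\rho^{2j+1}/(1-\rho^2)\gg L^2$, and Lemma \ref{lem:prod} (1) gives the required bound. If instead $\rho^{2j}\leq zL^2<\rho^{2l+2}$, the bound follows from \eqref{eq:v}.

It remains to treat the case where $\rho^{2j}$ and $\rho^{2l+2}$ are both at most $zL^2$. Let $s$ be an integer with $\rho^s\leq zL^2$. Since $x\log(1/x)$ increases on $(0,1/e)$, we have $s\rho^s\leq L^3$. Hence $q^s=(-1)^s\rho^s+O(z^{3/2}L^4)$. We also have $1-Q=2z(1+O(z^{1/2}L))$, and so
\[
\log(q^s;Q)_\infty=-\frac{q^s}{1-Q}+O\left(\frac{\rho^{2s}}z\right)=-(-1)^s\frac{\rho^s}{2z}+O(z^{1/2}L^4).
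\]
Consequently the logarithm of the second factor in \eqref{eq:Vprod} is
\[
-\frac{\rho^{2l+2}+\rho^{2j+2}-\rho^{2l+2j+2}+\rho^{2j+1}}{2z}+O(z^{1/2}L^4)=\log\psi_{l,j}+O(z^{1/2}L^4).
\]
Applying \eqref{eq:eta} to the first factor finishes the proof.
\end{proof}

Since $\xi=V_{0,0}$, the last two lemmas show that $\xi(q)\ll\xi(\rho)e^{-cL^2}$ outside $\mathfrak M_+$, and that $\xi(q)\ll\xi(\rho)e^{-c\mu}$ everywhere. By \eqref{eq:int}, it follows that
\begin{equation}\label{eq:major}
\begin{gathered}
\frac1{2\pi}\int_{|t|\leq z^{3/2}L}\xi(e^{-w})e^{mw}\,dt=\po(m)(1+O(z)),\\
\int_{|t|\leq z^{3/2}L}\left|\xi(e^{-w})e^{mw}\right|dt\ll\po(m).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:R}
For $h\geq2$, we have
\[
\frac{[q^m]\,\xi R_h}{\po(m)}=\frac1{1+e^{-hz}}+(-1)^hX+O\left(\frac1h+z^{1/2}L(1+X)\right).
\]
\end{proposition}

\begin{proof}
For even $r$ we have $f_{r/2}-2f_r=q^r/(1+q^r)$. Therefore
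\[
R_h=\begin{cases}\dfrac1{1+q^h}+\phi&\text{if $h$ is even},\\[10pt] \dfrac q{1+q^{h+1}}-\phi&\text{if $h$ is odd},\end{cases}
\qquad\phi:=\frac{q^h(1-Q)}{(1-Q^h)(1-Q^{h+1})}.
\]
In particular $R_h\ll z^{-2}$ on the whole circle. By \eqref{eq:int}, the complement of $\mathfrak M_+$ contributes $O(z^2\po(m))$ to the coefficient.

Let $q=e^{-w}\in\mathfrak M_+$ and $r\in\{h,h+1\}$. Then $|q^r-\rho^r|\leq r|t|e^{-rz}\leq z^{1/2}L$. So for either parity of $h$, the first term of $R_h$ is $(1+e^{-hz})^{-1}+O(z^{1/2}L)$. Moreover,
\[
\phi=\frac1{2h(h+1)w}+O\left(\frac1h\right).
\]
Indeed, if $hz\leq1$, then Taylor expansion gives $\phi=(1+O(hz))/(2h(h+1)w)$. If $hz>1$, then $\phi\ll ze^{-hz}\leq1/h$ and $1/(h^2|w|)\leq1/h$. Finally $1/w=(1+O(z^{1/2}L))/z$, and the result follows from \eqref{eq:major}.
\end{proof}

\begin{proposition}\label{prop:B}
For $h\geq2$, we have
\[
\frac1{\po(m)}\,[q^m]\,(1-q)\sum_{l+2j=h-1}V_{l,j}=(-1)^mY+O\left(\eta+z^{1/2}L^4(1+Y)\right).
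\]
\end{proposition}

\begin{proof}
The sum has at most $h$ terms. By Lemma \ref{lem:decay} and \eqref{eq:int}, the set $\mathfrak m$ contributes $O(hz^4)=O(\eta)$ to the left side. On $\mathfrak M_+$ we have $1-q\ll z$, so by Lemmas \ref{lem:sums} and \ref{lem:decay} this arc also contributes $O(\eta)$.

On $\mathfrak M_-$ we have $1-q=2+O(z)$ and $q^{-m}=(-1)^me^{mw}$. By Lemma \ref{lem:minus} and \eqref{eq:major}, this arc contributes
\begin{equation}\label{eq:minusarc}
2(-1)^m\sqrt{\frac{2z}\pi}\left(1+O(z^{1/2}L^4)\right)\sum_{l+2j=h-1}\psi_{l,j}+O(\eta).
\end{equation}
To evaluate the sum, put $y:=e^{-2hz}/(2z^3)$, and for real $x$ let
\[
\Psi(x):=\exp\left(-u-\frac y{u^2}\right),\qquad u=\frac{e^{-2zx}}z.
\]
Then $\psi_{l,j}=\Psi(j)$ when $l+2j=h-1$. If $j=-k$ or $j=h/2+k$ with $k\geq0$, then $\Psi(j)\leq\exp(-e^{2kz}/(2z))\leq e^{-k}$. Extending the sum to all integers $j$ therefore changes it by $O(1)$. The function $\Psi$ is log-concave and at most $1$, so its total variation is at most $2$. Comparing the sum with an integral, we obtain
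\[
\sum_{l+2j=h-1}\psi_{l,j}=\int_{-\infty}^\infty\Psi(x)\,dx+O(1)=\frac{G(y)}{2z}+O(1).
\]
Inserting this into \eqref{eq:minusarc} proves the proposition.
\end{proof}

\begin{proposition}\label{prop:E}
For $h\geq2$, we have $[q^m]E_h\ll\eta\,\po(m)$.
\end{proposition}

\begin{proof}
If $\re\zeta>0$, then the formula $1-e^{-\zeta}=\zeta\int_0^1e^{-\zeta x}dx$ shows that $|1-e^{-\zeta}|\leq(1-e^{-\re\zeta})|\zeta|/\re\zeta$. Thus $|1-Q^j|\leq(1-\rho^{2j})(1+\|\theta\|/z)$.

Let $s\in\{h,h+1\}$. For $l+2j=s$, we have
\[
\left|(f_{s-j}-f_s)q^{l-h}\right|=\frac{\rho^{s-h+2l}\,|1-Q^j|}{|1-q^{s+l}|\,|1-q^{2s}|}
\leq\frac{\rho^{2l}(1-\rho^{2j})}{(1-\rho^h)^2}\left(1+\frac{\|\theta\|}z\right).
\]
For $l+2j=s-1$ we have $2s-h>l$, and so $|f_s\,q^{l-h}|\leq\rho^{2l}/(1-\rho^h)$. The factor $q^{2l+1}$ in the first sum of $E_h$ obeys this last bound as well. All these factors are $O(z^{-3})$, and $E_h$ has $O(h)$ terms. Lemmas \ref{lem:sums} and \ref{lem:decay} now give
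\[
\frac{|E_h(q)|}{\xi(\rho)}\ll\eta\left(1+\frac{\|\theta\|}z\right)e^{-c\mu}+hz^{-3}e^{-c/z}.
\]
Recall that $\mu\leq1/z$, with equality when $\|\theta\|\geq z$. After decreasing $c$, the right side is therefore $O(\eta e^{-c\mu})$. The proposition follows from \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Theorem \ref{thm:split} and Propositions \ref{prop:R}, \ref{prop:B} and \ref{prop:E} give the stated main terms, with error $O(\eta+z^{1/2}L^4(1+X+Y))$. Since $z^{1/2}L^4\ll m^{-1/4}\log^4m$, it remains to show that $\eta\ll z^{1/2}L(1+X+Y)$.

The inequality of arithmetic and geometric means gives
\[
\frac1h\leq z^{1/2}\left(1+\frac1{h^2z}\right)\ll z^{1/2}(1+X).
\]
If $hz\leq3L$, then $hz^{3/2}\leq3z^{1/2}L$. If $hz>3L$, then $y=e^{-2hz}/(2z^3)\leq e^{-hz}$, and so
\[
G(y)\geq e^{-2}\int_{\sqrt y}^1\frac{du}u\gg hz.
\]
In this case $Y\gg hz^{1/2}$, and hence $hz^{3/2}\ll zY$.
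\end{proof}

\section{Determining the sign of $\Delta_h(n)$}\label{sec:sign}

Theorem \ref{thm:asym} requires $n-h$ to be large, so we begin with the case where $n-h$ is fixed. We then treat $h=8$, which completes the proof of Theorem \ref{thm:main}. Last, we compare the three terms in Theorem \ref{thm:asym}.

\begin{lemma}\label{lem:fixed}
The following hold.
\begin{itemize}
\item[(1)] For fixed $m\geq0$, we have $\Delta_h(h+m)=(-1)^m\,\frac h2\,p(\lfloor m/2\rfloor)+O_m(1)$ as $h\to\infty$.
\item[(2)] For even $h\geq4$, we have $\Delta_h(h+3)=4-h/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:gf}. The term of $F_s$ indexed by $(l,j)$ is
\begin{equation}\label{eq:Fterm}
\frac{q^{s+2l}\,V_{l,j}}{1-q^{s+l}}.
\end{equation}
The series $V_{l,j}$ counts a set of partitions, so its coefficients up to $q^m$ are at most $p(m)$. Hence $\xi f_{\lceil h/2\rceil}$, $F_h$ and $F_{h+1}$ contribute $O_m(1)$ to the coefficient of $q^{h+m}$. If $l,j\geq m$, then $V_{l,j}\equiv1/(Q;Q)_\infty\pmod{q^{m+1}}$ by \eqref{eq:Vprod}. So $B_h-B_{h+1}$ contributes
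\[
\frac h2\,[q^m]\frac{1-q}{(Q;Q)_\infty}+O_m(1),
\]
which proves (1).

For (2), we work modulo $q^4$. For $l\geq1$ and $j\geq2$,
\[
V_{l,0}=\xi\equiv1+q+q^2+2q^3,\quad V_{l,1}\equiv1+q^2+q^3,\quad V_{l,j}\equiv1+q^2,\quad V_{0,j}\equiv1.
\]
Together with \eqref{eq:Fterm}, this shows that the coefficients of $q^{h+3}$ in $\xi f_{h/2}$, $F_h$, $F_{h+1}$, $B_h$ and $B_{h+1}$ are $2$, $0$, $1$, $3$ and $h/2$, respectively.
\end{proof}

\begin{proposition}\label{prop:eight}
We have $\Delta_8(n)\geq0$ for all $n\neq9$.
\end{proposition}

\begin{proof}
We write $H_1\succeq H_2$ if $H_1-H_2$ has nonnegative coefficients. By Theorem \ref{thm:gf}, we have $\sum_{m\geq0}\Delta_8(8+m)q^m=\xi D$, where
\begin{align*}
D={}&\frac1{1-q^8}+\sum_{j=0}^3\binom{7-j}j_Q(q;Q)_j-q\sum_{j=0}^4\binom{8-j}j_Q(q;Q)_j\\
&-\sum_{j=0}^4\binom{8-j}j_Q\frac{q^{16-4j}(q;Q)_j}{1-Q^{8-j}}-\sum_{j=0}^4\binom{9-j}j_Q\frac{q^{19-4j}(q;Q)_j}{1-Q^{9-j}}.
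\end{align*}
To shorten the period of the coefficients, we replace $D$ by
\[
D^*:=D+\frac{q^{32}}{1-q^{16}}+\frac{q^{37}}{1-q^{18}}-\frac{q^{29}}{1-q^8}.
\]
Since
\[
D-D^*=\sum_{k\geq0}\left(q^{29+16k}-q^{32+16k}\right)+\sum_{k\geq0}\left(q^{37+16k}-q^{37+18k}\right),
\]
we have $(D-D^*)/(1-q)\succeq0$, and hence $\xi D\succeq\xi D^*$. Write
\[
D^*=\sum_{m\geq0}d_mq^m,\qquad\frac{D^*}{1-q}=\sum_{m\geq0}e_mq^m,\qquad\frac{D^*}{(1-q)(1-q^3)}=\sum_{m\geq0}g_mq^m.
\]
Expanding $D^*$, and using $e_m=d_m+e_{m-1}$ and $g_m=e_m+g_{m-3}$, gives Table \ref{tab}.

\begin{table}[H]
\centering\footnotesize
\setlength{\arraycolsep}{4pt}
$\begin{array}{c|rrrrrrrrrrrr}
m&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
d_m&4&-7&7&-8&11&-14&16&-17&17&-19&21&-18\\
e_m&4&-3&4&-4&7&-7&9&-8&9&-10&11&-7\\
g_m&4&-3&4&0&4&-3&9&-4&6&-1&7&-1\\ \hline\hline
m&12&13&14&15&16&17&18&19&20&21&22&23\\ \hline
d_m&16&-16&16&-14&11&-12&14&-14&11&-12&15&-12\\
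e_m&9&-7&9&-5&6&-6&8&-6&5&-7&8&-4\\
g_m&8&0&8&3&6&2&11&0&7&4&8&3\\ \hline\hline
m&24&25&26&27&28&29&30&31&32&33&34&35\\ \hline
d_m&10&-13&14&-12&12&-13&14&-13&10&-12&15&-12\\
e_m&6&-7&7&-5&7&-6&8&-5&5&-7&8&-4\\
g_m&10&1&10&5&8&4&13&3&9&6&11&5\\ \hline\hline
m&36&37&38&39&40&41&42&43&44&45&46&47\\ \hline
d_m&11&-14&14&-12&11&-12&14&-13&11&-13&15&-12\\
e_m&7&-7&7&-5&6&-6&8&-5&6&-7&8&-4\\
g_m&13&4&12&8&10&6&16&5&12&9&13&8
\end{array}$
\medskip
\caption{{\small The coefficients $d_m$, $e_m$ and $g_m$ for $m\leq47$.}}\label{tab}
\end{table}

The table determines all later coefficients. Indeed, in $D^*$ the terms with denominators $1-q^{16}$ and $1-q^{18}$ that arise from $j=0$ combine with the added terms to give $-q^{16}-q^{19}$. The coefficient $\binom rj_Q$ is divisible by $(1-Q^r)/(1-Q)$ when $r\in\{5,7\}$ and $0<j<r$, and also when $(r,j)=(8,1)$. Thus $D^*$ is a sum of rational functions whose denominators divide $1-q^{24}$. In each of them, the degree of the numerator exceeds that of the denominator by at most $22$. It follows that $d_{m+24}=d_m$ for $m\geq23$.

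Since $e_{47}=e_{23}$, we also have $e_{m+24}=e_m$ for $m\geq23$. The table shows that $g_{m+24}=g_m+5$ for $m=21,22,23$, and so this holds for all $m\geq21$. We conclude that $g_m\geq0$ for all $m\geq12$, and that $g_m\geq3$ for all even $m\geq12$.

Now let $K:=D^*/(q;Q)_3=\sum_mk_mq^m$, so that $k_m=g_m+k_{m-5}$. Then
\[
(k_0,\dots,k_{11})=(4,-3,4,0,4,1,6,0,6,3,8,5),
\]
and by induction $k_m\geq g_m\geq0$ for $m\geq12$. Therefore $K\succeq-3q+3q^8/(1-Q)$. Put $P:=1/(q^7;Q)_\infty$. Removing the smallest part from a nonempty partition counted by $P$ shows that $q^7P/(1-Q)\succeq P-1$. Hence
\[
\xi D\succeq\xi D^*=KP\succeq-3qP+3q(P-1)=-3q,
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:eight} proves Conjecture \ref{conj:QZ} for $h=8$. For even $h\geq10$, Lemma \ref{lem:fixed} (2) gives $\Delta_h(h+3)<0$. The other cases of Conjecture \ref{conj:SB} are due to Qu and Zang \cite[Theorems 1.4--1.6]{QZ}. They show that $\Delta_4(n)\geq0$ for $n\neq5$, that $\Delta_6(n)\geq0$ for $n\neq7$, and that for each odd $h\geq3$ we have $\Delta_h(n)<0$ for infinitely many $n$.
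\end{proof}

To prove Theorem \ref{thm:signs}, we need to know where $Y$ overtakes the other terms.

\begin{lemma}\label{lem:Y}
Fix $\varepsilon>0$. As $m\to\infty$, we have $Y\to\infty$ uniformly for $h\geq\kappa(m)+\varepsilon\sqrt m$, and $Y\to0$ uniformly for $h\leq\kappa(m)-\varepsilon\sqrt m$.
\end{lemma}

\begin{proof}
Since $G$ is decreasing, $Y$ is an increasing function of the real variable $h$. It is therefore enough to consider $h=\kappa(m)+x\sqrt m$ with $x=\pm\varepsilon$. For $y=e^{-2hz}/(2z^3)$, we then have
\[
hz=\frac32\log\frac6{z\log m}+\frac{\pi x}{\sqrt{12}},\qquad
(2y)^{1/3}=\frac{e^{-2hz/3}}z=\frac{\log m}6\,e^{-\pi x/\sqrt{27}}.
\]
Rescaling $u$ in the definition of $G$ gives
\[
G(y)=\int_0^\infty\exp\left(-(2y)^{1/3}\left(u+\frac1{2u^2}\right)\right)\frac{du}u.
\]
The minimum of $u+1/(2u^2)$ is $3/2$, so Laplace's method gives $\log G(y)\sim-\frac32(2y)^{1/3}$ as $y\to\infty$. Hence
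\[
\log Y=\frac14\left(1-e^{-\pi x/\sqrt{27}}+o(1)\right)\log m,
\]
and both assertions follow.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:signs} and Corollary \ref{cor:even}]
We may assume that $\varepsilon<1$. Write $m=n-h$.

Suppose that $h\geq\kappa(n)+\varepsilon\sqrt n$. Since $\kappa$ is eventually increasing, we have $h\geq\kappa(m)+\varepsilon\sqrt m$ once $m$ is large. Then $X\leq1$, and $Y$ is large by Lemma \ref{lem:Y}. By Theorem \ref{thm:asym}, there is an $m_1=m_1(\varepsilon)$ such that $(-1)^m\Delta_h(n)>0$ when $m\geq m_1$. For the finitely many $m<m_1$, the same inequality holds for large $h$ by Lemma \ref{lem:fixed} (1). This proves (1).

Next suppose that $h\leq\kappa(n)-\varepsilon\sqrt n$, and let $h\to\infty$. This covers the hypotheses of both (2) and (3). We have $h\ll\sqrt n\log n$, so $m\sim n$ and $\kappa(n)-\kappa(m)\ll\log^2n$. Thus $h\leq\kappa(m)-\frac\varepsilon2\sqrt m$ eventually, and $Y\to0$ by Lemma \ref{lem:Y}. Theorem \ref{thm:asym} gives, uniformly in $n$,
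\[
\frac{\Delta_h(n)}{\po(m)}=\frac1{1+e^{-hz}}+(-1)^hX+o(1+X),\qquad X\sim\frac12\sqrt{\frac{12n}{\pi^2h^4}}.
\]
The first term exceeds $1/2$. The right side is therefore positive if $h$ is even, and also if $n\leq(1-\varepsilon)\pi^2h^4/12$. This proves (2). If $n\geq(1+\varepsilon)\pi^2h^4/12$, then $hz\ll1/h$, so the first term tends to $1/2$, while $X\geq\frac12\sqrt{1+\varepsilon}-o(1)$. This proves (3).

We turn to the corollary. The functions $\kappa(n)\pm\varepsilon\sqrt n$ are eventually increasing. For fixed $x>0$ and $n\sim x\pi^2h^2/(27\log^2h)$, both are asymptotic to $\sqrt x\,h$. Let $h$ be even and large in terms of $x$. If $x<1$, then (1) shows that for $h\leq n\leq x\pi^2h^2/(27\log^2h)$ we have $\Delta_h(n)<0$ exactly when $n$ is odd. If $x>1$, then (2) shows that $\Delta_h(n)>0$ for all $n\geq x\pi^2h^2/(27\log^2h)$. Letting $x\to1$ gives both asymptotic formulas.

Finally, if $h$ and $m$ are even, the three main terms in Theorem \ref{thm:asym} have sum at least $(1+X+Y)/2$. Hence $\Delta_h(h+m)>0$ for every even $h$ once the even number $m$ exceeds an absolute constant. By Lemma \ref{lem:fixed} (1), each smaller even $m$ allows only finitely many exceptional $h$.
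\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Hooks of typical length}

The natural scale for hook numbers in a random odd partition of $n$ is $\sqrt n$. On this scale neither parity effect is visible, and the average excess of one hook length over the next has a simple limit.

\begin{corollary}
Fix $\tau>0$, and let $h\sim\tau\sqrt{12n}/\pi$ as $n\to\infty$. In a uniformly random odd partition of $n$, the expected number of hooks of length $h$ minus the expected number of hooks of length $h+1$ tends to $1/(e^\tau+1)$.
\end{corollary}

\begin{proof}
The difference of the expectations is $\Delta_h(n)/\po(n)$. With $m=n-h$, we have $hz\to\tau$ and $X\to0$. We also have $Y\to0$ by Lemma \ref{lem:Y}, and $\po(m)/\po(n)\to e^{-\tau}$ by \eqref{eq:po}. Now apply Theorem \ref{thm:asym}.
\end{proof}

\subsection{Open problems and questions}

We have not computed the constant $h_0$ in Theorem \ref{thm:signs}. In particular, we do not know whether the finite exceptional set in Corollary \ref{cor:even} is empty. Is $\Delta_h(n)\geq0$ whenever $h$ and $n$ are both even? A bijective proof of Proposition \ref{prop:beta} might help with this question.

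Theorem \ref{thm:signs} locates two transitions, but it does not say that each happens at a single value of $n$. For large even $h$, is the set $\{n:\Delta_h(n)<0\}$ an unbroken run of odd integers starting at $h+1$? For large odd $h$, is there just one change of sign near $\pi^2h^4/12$?

Finally, one can ask for the sign pattern in partitions with no part divisible by $\ell$, where $\ell\geq3$. Hooks of length at most $3$ are compared in \cite{Kim, QZ}. Our summation uses the fact that the allowed parts form a single arithmetic progression, so a substitute for Proposition \ref{prop:beta} would be needed.

\end{document}
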